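\documentclass[12pt]{amsart}

\usepackage{latexsym}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\infty}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tu}{\widetilde{u}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\title[Derived foliations and Laurent series]{Derived foliations and Laurent series:
a short proof of the Riemann-Hilbert correspondence}
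\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Riemann-Hilbert correspondence of To\"en and Vezzosi for quasi-smooth
rigid derived foliations with singular locus of codimension $\geq 2$. The known proof rests on
Malgrange's Frobenius theorem with singularities. We replace it by a Laurent decomposition in one
variable, the implicit function theorem and the maximum principle. The same argument proves that
these foliations are locally analytically integrable.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about derived foliations on smooth complex varieties, as introduced by To\"en and
Vezzosi in \cite{tv}. Its purpose is to prove the main results of that work by elementary means.
A derived foliation $\F$ on $X$ is given by an algebra of forms along the leaves, freely generated
by a perfect complex $\LL_\F$. It is \emph{quasi-smooth and rigid} when $\LL_\F$ is locally the cone
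of a map $\OO_X^q\to\Omega^1_X$, that is, of a list of forms $\omega_1,\dots,\omega_q$. Its singular
locus $Sing(\F)$ is then the zero set of $\omega_1\wedge\dots\wedge\omega_q$. The first result
we reprove concerns integrability (\cite[Cor. 1.5.4 and 2.3.4]{tv}).

\begin{ithm}[Cor. \ref{cint}]\label{tA}
A quasi-smooth and rigid derived foliation $\F$ on a smooth variety is induced, on the formal
completion at any point, by a formal map to an affine space. If $Sing(\F)$ has codimension $\geq 2$,
then its analytification $\F^h$ and the truncation of $\F^h$ are locally induced by a holomorphic map.
\end{ithm}

The second, and principal, result is the Riemann-Hilbert correspondence (\cite[Cor. 4.2.2]{tv}).
It compares the $\s$-category $\Vect(\F)$ of vector bundle crystals along $\F$ with the
$\s$-category $\Vect(\OO_{\F^h})$ of locally free dg-modules of finite rank over the sheaf of
dg-algebras of flat holomorphic functions.

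\begin{ithm}[Cor. \ref{cRH}]\label{tB}
Let $X$ be smooth and proper, and let $\F$ be a quasi-smooth and rigid derived foliation on $X$ with
$Sing(\F)$ of codimension $\geq 2$. Taking derived flat holomorphic sections defines an equivalence
$$RH:\Vect(\F)\simeq\Vect(\OO_{\F^h}).$$
It extends to the triangulated subcategories generated by the two sides, and it preserves cohomology.
\end{ithm}

The difficulty is to find a flat holomorphic frame of a crystal near a singular point. In \cite{tv},
a structure theorem based on internal de Rham algebras gives formal first integrals, and a theorem
of Malgrange \cite[Thm. 3.1]{mal2} gives holomorphic ones. This is applied to a second derived
foliation, on the total space of the dual bundle, and flat sections are extracted from its first
integrals.

We use neither these steps nor any other theorem on singular foliations. Written in a local frame,
the foliation and the crystal amount to an integrable system
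$$dt=\theta(x,t),\qquad du+\alpha(x,t)\,u=0,$$
which is holomorphic in $x$ and formal in auxiliary variables $t=(t_1,\dots,t_q)$. This system is
non-singular, so the classical Frobenius theorem solves it as soon as it converges. To make it
converge, we place two annular domains around the singular set, each carrying a family of
transversals. The codimension hypothesis is used here only. Each family turns $t$ into a transverse
coordinate, and the two coordinates differ by a holonomy map $s\mapsto s+R(x,s)$, with $R=O(s^2)$
holomorphic. After a formal change of $t$, the first coordinate $\chi$ satisfies
$$\chi=t-\Pi\,R(x,\chi),$$
where $\Pi$ takes the negative part of a Laurent series in one variable. The implicit function
theorem shows that $\chi$ converges, and the frame is treated in the same way. The system thus
converges near a torus, and hence on the polydisc by the maximum principle.

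Besides the formalism of graded mixed complexes and basic complex analysis, the proof uses four
classical results: the Frobenius theorem for non-singular systems, Cartan's Theorem B, the implicit
function theorem in Banach spaces, and GAGA for coherent sheaves. From \cite{tv} we take
only definitions.

\bigskip

\textbf{Plan of the paper.} There are four sections. The first recalls the definitions and writes a
foliation with a crystal as a formal system. The second solves such systems (Theorem \ref{tconv},
the heart of the paper) and deduces Theorem \ref{tA}. The third proves GAGA for crystals, by
induction on weights, and the local triviality of vector bundle crystals. The fourth deduces
Theorem \ref{tB} and ends with an example. \\

\textbf{Related works.} Theorems \ref{tA} and \ref{tB} are due to To\"en and Vezzosi, and so is the
reduction of Theorem \ref{tB} to GAGA and local triviality, which we follow in Section \ref{sRH}.
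Their book \cite{tvbook} relates derived foliations to Godbillon-Vey sequences, and Proposition
\ref{pmodel} is a version of that relation with coefficients. The book again obtains local analytic
integrability from Malgrange's theorems. For Godbillon-Vey sequences and their formal changes of
variable, see \cite{cllpt}.

The idea of producing a convergent Godbillon-Vey sequence and then applying the Frobenius theorem is
Malgrange's \cite{mal1,mal2} (see also \cite{ram}). His convergence proof relies on division
estimates on privileged polydiscs and on majorant series. For first integrals of a single form
there are other approaches, see \cite{mm,mr}. Our contribution is the convergence argument of
\S\ref{ssconv}. Its ingredients have classical sources: families of transversals glued by holonomy
appear in Haefliger's work \cite{hae}, and solving a gluing problem through a bounded splitting goes
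back to Birkhoff \cite{bir} and to Kodaira and Spencer \cite{ks}. \\

\textbf{Conventions and notations.} We work over $\C$, and cdga stands for commutative dg-algebra.
The complex manifold attached to a smooth variety $X$ is $X^h$. Tensor products, symmetric powers
and $Hom$ complexes are derived. We write $O(t^k)$ for a series all of whose terms have degree
$\geq k$ in $t$. Statement numbers in \cite{tv} refer to its arXiv version of May 2020.

\section{Derived foliations and formal systems}

In this section we fix the definitions, and then describe a foliation together with a crystal,
locally, by two formal power series of $1$-forms.

\subsection{Reminders on graded mixed objects}\label{ssrem}

A \emph{graded mixed complex} is a family of complexes $(M(p),\delta)$, indexed by an integer called
the weight, with an operator $\epsilon:M(p)\to M(p+1)$ such that
$\epsilon^2=\delta\epsilon+\epsilon\delta=0$. We shift the weight $p$ part of \cite{tv} by $[-2p]$,
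so that both $\delta$ and $\epsilon$ have degree $1$. Equivalences are the weightwise
quasi-isomorphisms. The \emph{realization} of $M$ and its filtration are
$$|M|=\prod_{p\geq0}M(p),\qquad F^m|M|=\prod_{p\geq m}M(p),$$
with differential $\partial=\delta+\epsilon$. If $\C\langle m\rangle$ denotes $\C$ in weight
$m\geq 0$ and degree $0$, then
\begin{equation}\label{ereal}
Hom(\C\langle m\rangle,M)\simeq F^m|M|,
\end{equation}
and the weight $m$ part of a morphism is given by the projection onto $M(m)$
(see \cite[\S1]{cptvv}). The same holds for sheaves, the products being derived.

\subsection{Foliations and crystals}

Let $X$ be a smooth variety. Its algebra of forms $\Omega_X$ is a sheaf of graded mixed cdga's,
with $\Omega^p_X$ in weight and degree $p$, $\delta=0$ and $\epsilon=d$.

\begin{df}[\cite{tv}]
A \emph{derived foliation} $\F$ on $X$ is a morphism of sheaves of graded mixed cdga's
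$\Omega_X\to A=\DR(\F)$ such that $\LL_\F:=A(1)[1]$ is a connective perfect complex and
$Sym_{\OO_X}(A(1))\to A$ is an equivalence of graded algebras. It is \emph{quasi-smooth} if $\LL_\F$
has amplitude in $[-1,0]$, and \emph{rigid} if $\Omega^1_X\to H^0(\LL_\F)$ is onto. The set
$Sing(\F)$ is the locus where $\LL_\F$ is not a vector bundle in degree $0$.

A \emph{perfect crystal} is a graded mixed $A$-module $E$ such that $E(0)$ is perfect and
$E(0)\otimes_{\OO_X}A\to E$ is an equivalence of graded modules. These form an $\s$-category
$\Perf(\F)$. Those for which $E(0)$ is a vector bundle in degree $0$ form the full subcategory
$\Vect(\F)$.
\end{df}

The same definitions apply on complex manifolds. If $\pi:X^h\to X$ is the canonical map, the
analytification of a graded mixed $\Omega_X$-module $M$ is
$$M^h=\Omega_{X^h}\otimes_{\pi^{-1}\Omega_X}\pi^{-1}M.$$
In each weight this is the usual analytification. The algebra $A^h$ defines the foliation $\F^h$.
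The derived foliation \emph{induced} by a holomorphic map $f:V\to Y$ is
$\Omega_V\otimes_{f^{-1}\Omega_Y}f^{-1}\OO_Y$. On the formal completion at a point, these notions
are defined with the completed algebra of forms, as in \cite[\S1.4]{tv}.

\subsection{Formal structure}

Let $U$ be a smooth affine variety or an open subset of $\C^n$, let $\Omega$ be its algebra of
global forms, and let $t=(t_1,\dots,t_q)$ be variables of degree $0$ and weight $1$. The algebra
$\Omega[[t]]$ is complete for the filtration $F^m$ by weight.

\begin{df}\label{dGV}
A \emph{Godbillon-Vey system} on $U$ consists of a column $\theta\in\Omega^1[[t]]^q$ and an
$r\times r$ matrix $\alpha$ with entries in $\Omega^1[[t]]$ such that
\begin{equation}\label{eGV}
D\theta=0,\qquad D\alpha+\alpha\alpha=0,\qquad\text{where } D=d+\sum_j\theta_j\,\partial_{t_j}.
\end{equation}
We put $\omega=\theta|_{t=0}$, and call $S=\{\omega_1\wedge\dots\wedge\omega_q=0\}$ the
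\emph{singular set}. A \emph{solution} on an open set $V$ for the analytic topology is a pair
$\tf\in\OO(V)[[t]]^q$, $\tu\in GL_r(\OO(V)[[t]])$, with holomorphic coefficients, such that the
matrix $\partial_t\tf$ is invertible and
$$D\tf=0,\qquad D\tu+\alpha\tu=0.$$
\end{df}

Thus $D$ is the continuous derivation extending $d$ with $Dt=\theta$, and \eqref{eGV} says that $D$
and $D+\alpha$ square to zero. The weight-preserving part of both operators is
$\delta=\sum_j\omega_j\partial_{t_j}$.

\begin{prop}\label{pmodel}
Let $\F$ be quasi-smooth and rigid, and $E\in\Vect(\F)$. Every point of $X$ has an affine
neighbourhood $U$ with the following property, where $A$ and $E$ stand for derived sections over $U$.
There are a Godbillon-Vey system $(\theta,\alpha)$ on $U$, a column $\tau\in(F^1|A|)^q$ and a row
$e\in|E|^r$, both of degree $0$, such that
\begin{equation}\label{emodel}
\partial\tau=\theta(\tau),\qquad \partial e=e\,\alpha(\tau).
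\end{equation}
The weight $1$ part of $\tau$ identifies $\LL_\F$ with the cone of $\omega:\OO_U^q\to\Omega^1_U$,
and the weight $0$ part of $e$ is a frame of $E(0)$. In particular $S=Sing(\F)\cap U$.
\end{prop}

\noindent\textbf{Proof.} The fibre of $\Omega^1_X\to\LL_\F$ has amplitude in $[0,1]$ and no $H^1$,
so it is a vector bundle. Choose $U$ on which this bundle and $E(0)$ are trivial, and represent $A$
and $E$ by a strict graded mixed $\Omega$-algebra and a strict module over it. The trivializations
give forms $\omega_j$, elements $\tau^0_j\in A(1)$ with $\delta\tau^0_j=\omega_j$, and a frame $e^0$
of $\delta$-cocycles in $E(0)$. By the freeness conditions on $A$ and $E$, the maps
$$\rho_0:(\Omega[t],\delta)\to(A,\delta),\qquad e^0:(\Omega[t]^r,\delta)\to(E,\delta),$$
where $\rho_0(t)=\tau^0$, are quasi-isomorphisms in each weight.

We correct these data one weight at a time, using the acyclicity of the cone of a
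quasi-isomorphism $\kappa$ in the following form.
\begin{itemize}
\item[$(*)$] If $\delta b=0$ and $\delta a+\kappa b=0$, then there are $a',b'$ with
$b+\delta b'=0$ and $a+\delta a'-\kappa b'=0$.
\end{itemize}

Any $\tau\in\tau^0+F^2$ of degree $0$ and $\theta\in\omega+F^2$ of degree $1$ define a substitution
$\rho:\Omega[[t]]\to|A|$, $t\mapsto\tau$, and a derivation $D$. Suppose that the errors
$$a=\partial\tau-\rho\theta,\qquad b=D\theta$$
lie in $F^m$. This holds for $m=2$ with $(\tau,\theta)=(\tau^0,\omega)$. The derivations
$\partial\rho-\rho D$ and $D^2$ vanish on $\Omega$ and send $t$ to $a$ and $b$. They therefore kill
$\omega$ and send $F^2$ into $F^{m+1}$. Hence
$$Db=D^2\theta\in F^{m+1},\qquad \partial a+\rho b=-(\partial\rho-\rho D)\theta\in F^{m+1}.$$
So $(*)$ applies to the weight $m$ parts of $a$ and $b$, with $\kappa=\rho_0$. Replacing
$(\tau,\theta)$ by $(\tau+a',\theta+b')$ changes $(a,b)$ by $(\delta a'-\rho_0b',\delta b')$ modulo
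$F^{m+1}$, so the new errors lie in $F^{m+1}$. In the limit they vanish. Then $D^2=0$, and $|E|$ is
a dg-module over $(\Omega[[t]],D)$ through $\rho$.

For the crystal we start with $(e,\alpha)=(e^0,0)$ and $m=1$. The errors $a=\partial e-e\alpha$ and
$b=D\alpha+\alpha\alpha$ always satisfy
$$Db=b\alpha-\alpha b,\qquad \partial a+eb=-a\alpha.$$
Since $\alpha\in F^1$, both expressions lie in $F^{m+1}$ when $a,b\in F^m$. We apply $(*)$ with
$\kappa=e^0$, replace $(e,\alpha)$ by $(e+a',\alpha+b')$, and pass to the limit as before.
\hfill $\Box$ \\

\section{The analytic theory}

In this section we solve Godbillon-Vey systems whose singular set has codimension $\geq2$. The
first two subsections use no derived geometry. In them, $(\theta,\alpha)$ is a system on an open
subset of $\C^n$, and $\alpha_0=\alpha|_{t=0}$.

\subsection{The non-singular case}

Setting $t=0$ in \eqref{eGV} shows that $d\omega$ and $d\alpha_0+\alpha_0\alpha_0$ vanish modulo
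the ideal $(\omega)$. Outside $S$, the forms $\omega_j$ thus define an ordinary foliation, and
$d+\alpha_0$ is a connection that is flat along the leaves.

\begin{df}
A \emph{flat chart}, on an open set disjoint from $S$, is a pair of holomorphic maps $f$ to $\C^q$
and $u$ to $GL_r(\C)$, such that $df=J\omega$ for an invertible matrix $J$, and
$du+\alpha_0u\equiv0$ modulo $(\omega)$.
\end{df}

By the classical Frobenius theorem, flat charts exist near every point outside $S$. Any two of them
are locally related by
\begin{equation}\label{echart}
f'=\psi(f),\qquad u'=u\,\gamma(f),
\end{equation}
with $\psi$ a local biholomorphism of $\C^q$ and $\gamma$ a holomorphic map to $GL_r(\C)$.

\begin{lem}\label{lreg}
Every flat chart $(f,u)$ is the value at $t=0$ of a unique solution $(\tf,\tu)$, and
$\tf=f-Jt+O(t^2)$. The solution attached to the chart \eqref{echart} is
$(\psi(\tf),\tu\,\gamma(\tf))$.
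\end{lem}

\noindent\textbf{Proof.} The statement is local, so we may complete the $\omega_j$ to a basis of
$1$-forms. Then $(\Omega[t],\delta)$ is the tensor product of $\Omega/(\omega)$ with the polynomial
de Rham complex in $t$, where $\omega_j$ plays the role of $dt_j$. By the Poincar\'e lemma, the ideal
$I=(t,\omega)\subset\Omega[[t]]$ is $\delta$-acyclic in each weight. It is stable under $D$ and
complete, so $(I,D)$ and $(I^r,D+\alpha)$ are acyclic.

The cocycles $Df$ and $(D+\alpha)u$ have entries in $I$. They therefore have unique primitives with
entries in the degree $0$ part $(t)$ of $I$. Subtracting these from $f$ and $u$ gives $\tf$ and
$\tu$. At $t=0$ the equation $D\tf=0$ reads $J\omega+(\partial_t\tf)\,\omega=0$, which gives the
linear term of $\tf$. The last assertion follows from the chain rule and uniqueness.
\hfill $\Box$ \\

\subsection{Convergence}\label{ssconv}

We use the implicit function theorem over $\C$ in the following form (\cite[10.2.1]{dieu}). Let
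$\Psi(t,y)$ be a holomorphic map between open subsets of complex Banach spaces, with $\Psi(0,y_0)=0$
and $\partial_y\Psi(0,y_0)$ invertible. Then $\Psi(t,y(t))=0$ for a holomorphic germ $y(t)$ with
$y(0)=y_0$.

\begin{thm}\label{tconv}
A Godbillon-Vey system whose singular set has codimension $\geq2$ has a solution near every point.
\end{thm}

\noindent\textbf{Proof.} By Lemma \ref{lreg} we may assume that the point is $0\in S$. Put
$\Delta=\{|z|<3\}$ and $\Delta'=\{1<|z|<3\}$, and
$$P=\Delta^n,\quad U_1=\Delta'\times\Delta^{n-1},\quad
U_2=\Delta\times\Delta'\times\Delta^{n-2},\quad W=U_1\cap U_2.$$
As $S$ has codimension $\geq2$, the origin is isolated in the intersection of $S$ with some
$2$-plane, which we take to be the $(x_1,x_2)$-plane. We rescale first $x_1,x_2$ and then the other
coordinates, so that the system is defined near $\overline P$ and $S$ meets neither
$\overline U_1$ nor $\overline U_2$.

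For $a\in\OO(W)$, let $\Pi a$ be the part of its Laurent expansion in $x_1$ with negative exponents,
and let $a^+=a-\Pi a$. We need three properties.
\begin{enumerate}
\item[(i)] If $a\in\OO(U_1)$, then $a^+\in\OO(P)$.
\item[(ii)] If $a\in\OO(U_2)$, then $\Pi a=0$.
\item[(iii)] $\Pi$ is a bounded operator on the Banach algebra $H$ of bounded holomorphic functions
on $W$.
\end{enumerate}
The first two are clear. For the third, bound $\Pi a$ on $|x_1|\geq2$ by its Cauchy integral over
the circle of radius $3/2$, and bound $a^+$ on $|x_1|\leq2$ by its Cauchy integral over the circle
of radius $5/2$. We apply $\Pi$ coefficientwise to matrices and to series in $t$.

\medskip
\noindent\textit{Step 1: two families of transversals.} On a Stein neighbourhood of $\overline U_i$
disjoint from $S$, the map $\omega$ from vector fields to $\OO^q$ is onto. By Cartan's Theorem B it
has a right inverse, an $n\times q$ holomorphic matrix $v_i$. For $s\in\C^q$ put
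$\sigma_i(x,s)=x-v_i(x)s$. In any flat chart,
\begin{equation}\label{elin}
f(\sigma_i(x,s))=f(x)-J(x)s+O(s^2).
\end{equation}
Near each point of $\overline W\times\{0\}$, the equations
$$f(\sigma_1(x,s))=f(\sigma_2(x,\phi)),\qquad u(\sigma_1(x,s))=\Gamma\,u(\sigma_2(x,\phi))$$
therefore determine holomorphic germs
$$\phi=s+R(x,s),\quad \Gamma=1+Q(x,s),\qquad R=O(s^2),\quad Q=O(s).$$
By \eqref{echart} they do not depend on the flat chart. Since $\overline W$ is compact, $R$ and $Q$
are holomorphic and bounded on $W\times\{|s|<\eta\}$ for some $\eta>0$.

\medskip
\noindent\textit{Step 2: comparison with the formal variables.} By \eqref{elin} and Lemma
\ref{lreg}, the equations
\begin{equation}\label{ecomp}
\tf=f(\sigma_i(x,\chi_i)),\qquad \tu=g_i\,u(\sigma_i(x,\chi_i))
\end{equation}
determine unique formal series $\chi_i=t+O(t^2)$ and $g_i=1+O(t)$ near each point of $U_i$. By the
last assertion of the lemma they do not depend on the flat chart, so their coefficients are
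holomorphic on all of $U_i$. On $W$, uniqueness gives $\chi_2=\phi(x,\chi_1)$ and
$g_2=g_1\Gamma(x,\chi_1)$, that is,
\begin{equation}\label{eglue}
\chi_2=\chi_1+R(x,\chi_1),\qquad g_2=g_1+g_1Q(x,\chi_1).
\end{equation}

\medskip
\noindent\textit{Step 3: normalization.} We may make two kinds of changes, with coefficients in
$\OO(P)$. The first is a substitution $t=T(x,t')$ with $T=t'+O(t'^2)$. It keeps $D$, and replaces
$\theta$ by $Dt'$. The second is a change of frame by a matrix $k=1+O(t)$. It replaces $D+\alpha$ by
$k(D+\alpha)k^{-1}$, $\tu$ by $k\tu$, and $g_i$ by $kg_i$. Both give a Godbillon-Vey system on $P$
with the same $\omega$ and the same flat charts. Both preserve \eqref{ecomp}, \eqref{eglue} and the
existence of a solution near $0$.

Write $\chi_1=t+N(x,t)$. As $N=O(t^2)$, the equation
$$T=t'-N(x,T)^+$$
determines $T$ recursively in the degree in $t'$. Its coefficients lie in $\OO(P)$ by (i). After
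this substitution, and renaming $t'$ as $t$, we have $\chi_1^+=t$. In the same way the equation
$k=1-(k(g_1-1))^+$ determines $k$ recursively, and $(kg_1)^+=1$. We may thus assume that
$$\chi_1^+=t,\qquad g_1^+=1.$$

\medskip
\noindent\textit{Step 4: the fixed point equation.} Apply $\Pi$ to \eqref{eglue}. The left hand
sides vanish by (ii), while $\Pi\chi_1=\chi_1-t$ and $\Pi g_1=g_1-1$. Hence $(\chi_1,g_1)$ solves
\begin{equation}\label{efix}
\chi=t-\Pi\,R(x,\chi),\qquad g=1-\Pi\big(g\,Q(x,\chi)\big).
\end{equation}
Among series in $t$ with coefficients in $\OO(W)$ and constant term $(0,1)$, the solution of
\eqref{efix} is unique. Indeed, the terms of a given degree on the right involve only terms of lower
degree of $\chi$ and $g$.

Now read \eqref{efix} as an equation for $(\chi,g)\in H^q\times H^{r\times r}$, with parameter
$t\in\C^q$. By Cauchy's estimates, $R$ and $Q$ are convergent power series in $s$ with coefficients
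in $H$. Together with (iii), this shows that the right hand side is holomorphic in $(t,\chi,g)$ near
$(0,0,1)$. At that point the equation holds, and the derivative in $(\chi,g)$ of the difference of
its two sides is
$$(\dot\chi,\dot g)\longmapsto\big(\dot\chi,\ \dot g+\Pi(\partial_sQ(x,0)\dot\chi)\big),$$
which is invertible. So \eqref{efix} has a solution holomorphic in $t$, with value $(0,1)$ at $t=0$.
By uniqueness its Taylor series is $(\chi_1,g_1)$. Thus $\chi_1$ and $g_1$ converge for $x\in W$ and
$t$ small.

\medskip
\noindent\textit{Step 5: back to the origin.} By \eqref{ecomp}, the solution $(\tf,\tu)$ attached to
a flat chart at $x\in W$ converges near $(x,0)$. So do
$$\theta=-(\partial_t\tf)^{-1}d\tf\qquad\text{and}\qquad\alpha=-(D\tu)\,\tu^{-1}.$$
The torus $|x_1|=\dots=|x_n|=2$ is a compact subset of $W$. On it, the coefficients of $t^\nu$ in
$\theta$ and $\alpha$ are therefore bounded by $C^{|\nu|+1}$, for some constant $C$. These
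coefficients are holomorphic on $P$. By the maximum principle the same bounds hold on the polydisc
of radius $2$, so $\theta$ and $\alpha$ converge near $(0,0)$.

By \eqref{eGV}, the equations $dt=\theta$ now define a non-singular holomorphic foliation near the
origin of $\C^n\times\C^q$, transverse to $x=0$. The operator $D$ is the differential along its
leaves, and $D+\alpha$ is a flat connection along them. The classical Frobenius theorem gives
holomorphic germs $\tf,\tu$ with $D\tf=0$, $(D+\alpha)\tu=0$, $\tf(0,t)=t$ and $\tu(0,t)=1$. Their
expansions in $t$ form a solution near $0$.
\hfill $\Box$ \\

\subsection{Integrability}

We can now prove Theorem \ref{tA}. It is not needed for Theorem \ref{tB}.

\begin{cor}\label{cint}
Let $\F$ be a quasi-smooth and rigid derived foliation on a smooth variety $X$, and $x_0\in X$.
\begin{enumerate}
\item The formal completion of $\F$ at $x_0$ is induced by a map to $\widehat{\mathbb A}^q$.
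\item If $Sing(\F)$ has codimension $\geq2$, then near $x_0$ the foliation $\F^h$ is induced by a
holomorphic map $f$ to $\C^q$. Its truncation, the kernel of $\Omega^1_{X^h}\to H^0(\LL_{\F^h})$,
is generated by $df_1,\dots,df_q$.
\end{enumerate}
\end{cor}

\noindent\textbf{Proof.} Take $\theta$ and $\tau$ as in Proposition \ref{pmodel}, with $E=A$. For
(2), let $\tf$ be given by Theorem \ref{tconv} on a neighbourhood $V$ of $x_0$, and write
$\tf=f-Jt+O(t^2)$. Then $J$ is invertible and $df=J\omega$, which proves the claim on the truncation.

Let $\Lambda=\C[dy_1,\dots,dy_q]$ be the algebra of constant forms on $Y=\C^q$. It is the free graded
mixed cdga on $\C\langle1\rangle^q[-1]$, and $\OO_Y\simeq\Omega_Y\otimes_\Lambda\C$. The foliation
induced by $f$ is thus $\Omega_V\otimes_\Lambda\C$, where $dy_j\mapsto df_j$. By \eqref{ereal}, a
primitive of $df$ in $F^1|A^h|$ defines a morphism of $\Omega_V$-algebras
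$\Omega_V\otimes_\Lambda\C\to A^h|_V$. By \eqref{emodel}, $f-\tf(\tau)$ is such a primitive, and its
weight $1$ part is that of $J\tau$. On cotangent complexes the morphism is therefore the isomorphism
$(J,\mathrm{id})$ from the cone of $df$ to the cone of $\omega$. Both algebras are free on their
weight $1$ parts, so it is an equivalence.

For (1), take coordinates $x$ centred at $x_0$, and write $D=\sum_i dx_i\,D_i$ on $\C[[x,t]]$. The
derivations $D_i$ commute, so the series
$$\tf=\sum_{\nu\in\mathbb N^n}\frac{(-x)^\nu}{\nu!}\,D_1^{\nu_1}\cdots D_n^{\nu_n}t$$
satisfies $D\tf=0$ and $\tf(0,t)=t$. The preceding paragraph applies with completed algebras of forms.
\hfill $\Box$ \\

\section{Analytification of crystals}

In this section we prove two facts about the functor $E\mapsto E^h$. It is an equivalence when $X$
is proper, and it makes vector bundle crystals locally trivial under the codimension hypothesis.

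\subsection{GAGA for crystals}

For $X$ proper, analytification is an equivalence on coherent sheaves and preserves their cohomology
(\cite{gaga}, \cite[Exp. XII, \S4]{sga1}). If $X$ is also smooth, the perfect complexes on $X$ and on
$X^h$ are the complexes with bounded coherent cohomology, so $\Perf(X)\simeq\Perf(X^h)$ by
d\'evissage. The following extension is stated in \cite[Prop. 3.2.1]{tv}. We prove it by a second
d\'evissage.

\begin{prop}\label{pgaga}
For any derived foliation $\F$ on a smooth and proper variety $X$, analytification gives
equivalences $\Perf(\F)\simeq\Perf(\F^h)$ and $\Vect(\F)\simeq\Vect(\F^h)$.
\end{prop}

\noindent\textbf{Proof.} Let $\M$ be the stable $\s$-category of graded mixed $A$-modules $M$ such
that each $M(p)$ is perfect over $\OO_X$, and zero for $p<0$. Let $\M_m\subset\M$ consist of the
modules that also vanish in weights $>m$. Define $\M^h$ and $\M_m^h$ similarly on $X^h$.

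The weights $>m$ of $M$ form a submodule, and passing to the quotient $M_{\leq m}$ is left adjoint
to the inclusion of $\M_m$. Limits are computed weightwise, and in each weight the tower of
truncations is eventually constant. Hence $\M\simeq\lim_m\M_m$, and likewise for $\M^h$. To prove
$\M\simeq\M^h$ it thus suffices to treat $\M_m\to\M_m^h$.

Graded mixed $A$-modules are graded dg-modules over the algebra $B=A\oplus\epsilon A$, with the
relations $\epsilon^2=0$ and $[\epsilon,a]=\epsilon(a)$. For $K\in\Perf(X)$ and $0\leq p\leq m$,
place $K$ in weight $p$ and put
$$L_pK=(B\otimes_{\OO_X}K)_{\leq m}.$$
The bimodule $B/A$ is a shift of $A$. So in weight $p+j\leq m$, the module $L_pK$ is an extension of
$A(j-1)\otimes K[-1]$ by $A(j)\otimes K$. It follows that $L_pK$ lies in $\M_m$, that it starts with
$K$ in weight $p$, and that $L_p$ commutes with analytification. By adjunction,
\begin{equation}\label{eadj}
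Hom(L_pK,M)\simeq Hom_{\OO_X}(K,M(p))\qquad\text{for }M\in\M_m.
\end{equation}

If $M\in\M_m$ vanishes in weights $<p$, the cone of $L_p(M(p))\to M$ vanishes in weights $\leq p$.
The objects $L_pK$ therefore generate $\M_m$ under finitely many extensions, and the same holds on
$X^h$. By \eqref{eadj} and GAGA for perfect complexes, $\M_m\to\M_m^h$ is fully faithful. Its image
is a stable subcategory which contains the generators, again by GAGA. So it is an equivalence.

Finally, $M\in\M$ is a crystal if and only if the maps $M(0)\otimes A(p)\to M(p)$ are equivalences.
This condition can be checked after analytification, and so can the condition that $M(0)$ be a
vector bundle.
\hfill $\Box$ \\

\subsection{Local triviality}

As in \cite{tv}, a perfect crystal $E$ is \emph{nilpotent} if $E^h$ lies, locally on $X^h$, in the
thick subcategory generated by the trivial crystal $A^h$. These crystals form a full subcategory
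$\Perf^{nil}(\F)$.

\begin{thm}\label{ttriv}
Let $\F$ be a quasi-smooth and rigid derived foliation on a smooth variety $X$, with $Sing(\F)$ of
codimension $\geq2$. For every $E\in\Vect(\F)$, the crystal $E^h$ is locally equivalent to
$(A^h)^r$ for some $r$. In particular $E$ is nilpotent.
\end{thm}

\noindent\textbf{Proof.} Near a given point, take $\theta,\alpha,\tau,e$ as in Proposition
\ref{pmodel}. Let $(\tf,\tu)$ be a solution on a neighbourhood $V$, given by Theorem \ref{tconv}.
By \eqref{emodel},
$$\partial\big(e\,\tu(\tau)\big)=e\,(\alpha\tu+D\tu)(\tau)=0$$
in $|E^h(V)|$. By \eqref{ereal}, these $r$ cocycles define a morphism of crystals $(A^h)^r\to E^h$
over $V$. In weight $0$ it is given by the frame $e^0$ times the invertible matrix $\tu|_{t=0}$, so
it is an equivalence there. Both crystals are free on their weight $0$ parts, so it is an
equivalence in all weights.
\hfill $\Box$ \\

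\section{The Riemann-Hilbert correspondence}\label{sRH}

\subsection{Flat functions and flat sections}

The sheaf of \emph{flat functions} of a derived foliation $\F$ is the sheaf of cdga's
$\OO_{\F^h}=|A^h|$. We write $\Perf(\OO_{\F^h})$ for the sheaves of dg-modules that lie locally in
the thick subcategory generated by $\OO_{\F^h}$, and $\Vect(\OO_{\F^h})$ for those that are locally
free of finite rank. The Riemann-Hilbert functor is
$$RH(E)=|E^h|.$$
By \eqref{ereal} this is the sheaf of morphisms from the trivial crystal to $E^h$, which is the
definition used in \cite{tv}.

\subsection{The correspondence}

\begin{thm}\label{tRH}
For any derived foliation $\F$ on a smooth and proper variety $X$, the functor
$RH:\Perf^{nil}(\F)\to\Perf(\OO_{\F^h})$ is an equivalence. Moreover $RH(E)$ is locally free of
rank $r$ if and only if $E^h$ is locally equivalent to $(A^h)^r$.
\end{thm}

\noindent\textbf{Proof.} By \eqref{ereal}, realization is right adjoint to the symmetric monoidal
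functor that places a complex of sheaves in weight $0$. We thus have a morphism of algebras
$\OO_{\F^h}\to A^h$, and the functor $|-|$ from graded mixed $A^h$-modules to $\OO_{\F^h}$-modules
has the left adjoint $A^h\otimes_{\OO_{\F^h}}-$. Both functors are exact and commute with
restriction to open subsets.

The unit is an equivalence on $\OO_{\F^h}$, and the counit is an equivalence on $A^h$. They are
therefore equivalences on all objects lying locally in the thick subcategories generated by these.
So the adjunction restricts to an equivalence between the two classes of such objects, and it
matches the locally free objects of rank $r$ on the two sides. We conclude by Proposition \ref{pgaga}.
\hfill $\Box$ \\

Let $\Perf^v(\F)$ and $\Perf^v(\OO_{\F^h})$ be the triangulated subcategories generated by
$\Vect(\F)$ and $\Vect(\OO_{\F^h})$. The de Rham cohomology of a crystal $E$ is
$\HH_{DR}(\F;E)=Hom(A,E)$. We obtain Theorem \ref{tB}.

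\begin{cor}\label{cRH}
Let $\F$ be a quasi-smooth and rigid derived foliation on a smooth and proper variety $X$, with
$Sing(\F)$ of codimension $\geq2$. Then $RH$ induces equivalences of $\s$-categories
$$\Vect(\F)\simeq\Vect(\OO_{\F^h}),\qquad \Perf^v(\F)\simeq\Perf^v(\OO_{\F^h}),$$
and $\HH_{DR}(\F;E)\simeq\HH(X^h,RH(E))$ for all $E\in\Perf^v(\F)$.
\end{cor}

\noindent\textbf{Proof.} By Theorem \ref{ttriv}, every $E\in\Vect(\F)$ has $E^h$ locally free over
$A^h$. Conversely, if $E^h$ is locally free, then $E(0)^h$ is a vector bundle, and so is $E(0)$. The
first equivalence thus follows from Theorem \ref{tRH}. The second follows because the equivalence of
that theorem is exact. The last assertion is its full faithfulness for morphisms out of $A$.
\hfill $\Box$ \\

\subsection{An example}

The following system shows that Theorem \ref{tconv} fails when $S$ has codimension $1$, even if
$\omega$ is exact. Take $n=q=r=1$ and
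$$\theta=-2x\,dx,\qquad \alpha=-a(t)\,dx,\qquad a(t)=\sum_{m\geq0}m!\,t^m.$$
Suppose that there is a solution near $0$. On a small disc $V$, the series
$w=\log\tu\in\OO(V)[[t]]$ satisfies $(\partial_x-2x\partial_t)w=a(t)$. Integrating formally along
the curve $y\mapsto(y,x^2-y^2)$ gives
$$w(x,0)-w(-x,0)=\sum_{m\geq0}m!\,c_m\,x^{2m+1},\qquad c_m=\int_{-1}^1(1-y^2)^m\,dy.$$
The left hand side is holomorphic, while the right hand side diverges because $c_m\geq2/(m+1)$.
So there is no solution.

\end{document}
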